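# Rotating Dirac wormholes near every extreme Kerr–Newman black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Einstein–Dirac–Maxwell equations with one classical spinor field have smooth, geodesically complete, rotating wormhole solutions with two asymptotically flat ends. They exist near every extreme Kerr–Newman black hole and for every half-integer azimuthal number. The spinor mass must exceed an explicit threshold, and the Noether charge must be small compared with the horizon area in Planck units. Near extreme Kerr no electromagnetic field is needed. Near extreme Reissner–Nordström the solutions exist for every charge-to-mass ratio below one and satisfy the boundary conditions of the known numerical solutions.

## I. Introduction

Traversable wormholes join two asymptotic regions without a horizon, and in general relativity they require matter that violates the null energy condition [1]. Rotating examples have been computed with a phantom scalar field [2], and in vacuum at the price of a singular ring [3]. Both families approach the extreme Kerr geometry when the rotation is fast.

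A classical Dirac field with the ordinary kinetic term can also violate the energy condition. The first static Einstein–Dirac–Maxwell wormholes [4] fail to solve the equations at the throat [5], but smooth asymmetric ones were later found numerically [6, 7]. Dzhunushaliev and Folomeev [8] then obtained, again numerically, rotating wormholes with a single spinor of azimuthal number $M_\psi=1/2$. All these configurations are threaded by electric flux. For a neutral field of positive frequency, Weinbaum [9] has given evidence that no static spherical wormhole exists.

This leaves two questions: whether the existence of rotating solutions can be proved, and whether rotation can replace the Maxwell field. We answer both affirmatively. Take any extreme Kerr–Newman black hole, with mass $M$, spin parameter $a$ and horizon area $4\pi R^2$. We show that a sufficiently heavy spinor of small Noether charge $Q_\psi$ joins two copies of its exterior into a smooth wormhole. To leading order the throat parameter and the frequency in the frame of the throat are

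$$r_0=\frac{GQ_\psi|E|}{2M},\qquad \Omega=\frac{r_0E}{R^2},\tag{1}$$

where $E<0$ is the eigenvalue (13). For extreme Kerr this gives wormholes of the pure Einstein–Dirac system whenever the spinor mass obeys $mM>|M_\psi|+1/2$. For $a=0$ it proves the existence of solutions of the type computed in [8], for all couplings $|\bar e|<1$.

The mechanism, negative energy in the global near-horizon geometry [10], is that of Maldacena, Milekhin and Popov [11], who used Casimir energy and matched approximations. Its scope is examined in [12], and perturbative openings of the Kerr throat by boundary couplings are studied in [13]. We also borrow Weinstein's use of harmonic maps with prescribed axis singularities [14] and the Chandrasekhar–Page separation of the Dirac equation [15]. What is new here is an exact global solution of the coupled equations at arbitrary spin. As in [4, 6–8], the spinor is treated as a classical field.

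Section II describes the model. Section III sets up the boundary conditions, analyses the throat, constructs the solutions and states the theorem. Section IV discusses the results. The field equations are collected in Appendix A, and the Kerr threshold is computed in Appendix B.

## II. The model

In units $c=\hbar=4\pi G=1$ the action is that of [8],

$$S=\int\!\sqrt{-g}\,\Big[-\tfrac14\mathcal R-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac i2\big(\bar\psi\gamma^\mu D_\mu\psi-\text{c.c.}\big)-m\bar\psi\psi\Big]d^4x,\tag{2}$$

with $D_\mu=\nabla_\mu+ieA_\mu$. The coupling called $\bar e$ in [8] is $e/m$. For $s\in\mathbb R$ and $0\le\theta\le\pi$ we take

$$g=N^2dt^2-e^{2\nu}(ds^2+d\theta^2)-X(d\varphi-\omega\,dt)^2,\qquad A=\phi\,dt+\sigma\,d\varphi,\tag{3}$$

and write $X=e^{-2u}$, $W=N\sqrt X$, $\mu=\nu-u$. The radial coordinate of [8] is $r_0\sinh s$. In the orthonormal frame of (3) we put

$$\psi=(We^\nu)^{-1/2}e^{i(M_\psi\varphi-\Omega t)}f(s,\theta).\tag{4}$$

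We represent $\alpha_i=\gamma^0\gamma^i$ and $\beta=\gamma^0$ by two sets of Pauli matrices:

$$\alpha_1=\rho_2\otimes1,\quad\alpha_2=\rho_1\otimes\tau_2,\quad\alpha_3=\rho_1\otimes\tau_1,\quad\beta=\rho_3\otimes1.$$

The Dirac equation is then $\mathcal H_\Omega f=0$, where

$$\mathcal H_\Omega=-ie^{-\nu}(\alpha_1\partial_s+\alpha_2\partial_\theta)+\frac{M_\psi+e\sigma}{\sqrt X}\,\alpha_3+m\beta+K+\frac{V-\Omega}{N},\tag{5}$$

$$V=M_\psi\omega+e(\phi+\omega\sigma),\qquad K=-\frac{iXe^{-\nu}}{4W}(\omega_s\alpha_1+\omega_\theta\alpha_2)\alpha_3 .$$

The first two terms are the Dirac operator of a slice $t=\text{const}$. They act on the spinor $\Psi=N^{1/2}\psi$, whose $L^2$ norm is that of $f$ with measure $e^\nu ds\,d\theta\,d\varphi$. The Noether charge is $Q_\psi=2\pi\iint n\,ds\,d\theta$, with $n=e^\nu|f|^2/N$.

The operator (5) is real, and we take $f$ real, so there are four real spinor functions as in [8]. The configuration is then invariant under time reversal combined with $\varphi\to-\varphi$, which makes the ansatz consistent. All geometries below are symmetric about the equator, so (5) commutes with the parity $f(\theta)\mapsto(1\otimes\tau_1)f(\pi-\theta)$.

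The symbols $\nabla$ and $*$ will refer to the flat $(s,\theta)$ plane, with $*ds=d\theta$. Define the one-forms

$$\mathcal D=\frac XW*(d\phi+\omega\,d\sigma),\qquad\mathcal T=\frac{X^2}{2W}*d\omega,\qquad\Pi=\mathcal T-2\sigma\mathcal D,$$

$$p=(p_1,p_2,p_3,p_4)=(du,\ e^{2u}\mathcal T,\ e^ud\sigma,\ e^u\mathcal D).\tag{6}$$

Note that $|K|=e^{-\nu}|p_2|/2$. The bosonic equations are (A2)–(A6). The spinor enters the elliptic ones, (A2)–(A5), through six sources $S_1,\dots,S_6$.

## III. Wormhole solutions

### A. Asymptotic behaviour and boundary conditions

Fix an extreme black hole, $M^2=a^2+Q^2>0$. The scaling symmetry of the equations lets us set $R^2=M^2+a^2=1$. The small parameter is

$$\varepsilon=GQ_\psi/R^2=Q_\psi/4\pi .$$

The ends will be close to Kerr–Newman solutions with $r_0^2=a^2+Q^2-M^2$ small and positive. Put $\Delta=(r-M)^2+r_0^2$, $\Sigma=r^2+a^2\cos^2\theta$ and $\mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. With the time $t_\infty$ normalised at infinity and $r=M+r_0\sinh s$, these solutions are

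$$\begin{gathered}X=\frac{\mathcal A\sin^2\theta}\Sigma,\qquad e^{2\mu}=\mathcal A\sin^2\theta,\qquad W=\sqrt\Delta\sin\theta,\qquad\sigma=-\frac{aQr\sin^2\theta}\Sigma,\\ \omega=\frac{a(r^2+a^2-\Delta)}{\mathcal A},\qquad\phi+\omega\sigma=\frac{Qr(r^2+a^2)}{\mathcal A}.\end{gathered}\tag{7}$$

On the extreme exterior ($r_0=0$, $r>M$) define

$$m_*=\sup\Big(\frac{|V-V_H|}N+|K|\Big),\qquad V_H=M_\psi a+eQM.\tag{8}$$

This number is finite. It equals $|e|$ for $a=0$, and $(|M_\psi|+1/2)/M$ for $Q=0$ (Appendix B). **Throughout we assume $m>m_*$.**

Let $r_0$ be of order $\varepsilon$; its value will be determined later. Set

$$J_\pm=J\pm\tfrac12M_\psi\varepsilon,\qquad Q_\pm=Q\pm\tfrac12e\varepsilon,\tag{9}$$

where $J=aM$. For $a=0$ we also allow any $J\in[-\varepsilon,\varepsilon]$. The relations $a_\pm M_\pm=J_\pm$ and $M_\pm^2=a_\pm^2+Q_\pm^2-r_0^2$ determine $M_\pm=M+O(\varepsilon)$ and $a_\pm=a+O(\varepsilon)$.

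From now on the time is $t=r_0t_\infty$, so that $W$ in (7) becomes $W_0=\cosh s\sin\theta$. The forms (6) are unaffected by this rescaling.

For each sign, pull back $u,\mu,\sigma,\mathcal D,\Pi$ of the corresponding solution (7) by $r=M_\pm\pm r_0\sinh s$. Use the upper sign for $s\ge1$ and the lower for $s\le-1$, and interpolate linearly with a fixed cutoff in between. Call the result $u_0,\mu_0,\sigma_0,\mathcal D_0,\Pi_0$. The two choices differ by $O(\varepsilon)$ on $|s|\le1$. The electrovacuum equations therefore hold up to errors that are $O(\varepsilon)$ and supported there.

We call a function *even* if it is regular after even reflection in $\theta=0$ and $\theta=\pi$. Put $(k_A)=(0,2,1,1)$. By (7), the background forms have the structure

$$\begin{aligned}p_{0,1}&=-\cot\theta\,d\theta+P_1\,ds+P_1'\sin\theta\,d\theta,\\ p_{0,A}&=P_A\sin^{k_A}\!\theta\,ds+P_A'\sin^{k_A-1}\!\theta\,d\theta\qquad(A=2,3,4).\end{aligned}\tag{10}$$

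The coefficients are even and bounded with all derivatives, uniformly in $s$ and $\varepsilon$.

We seek solutions that approach this background as $s\to\pm\infty$. They must also be free of conical singularities, which means $\mu+2u+\ln\sin\theta=0$ on the axis. The additive constants are fixed by $\omega=\phi=0$ at $s=\theta=0$.

### B. Wormhole throat and angular momentum

The charge and the total angular momentum, including its electromagnetic part, through a sphere $s=\text{const}$ are $-\frac12\int\mathcal D_\theta\,d\theta$ and $-\frac14\int\Pi_\theta\,d\theta$. For (7) they equal $Q$ and $aM$.

By (A1), $S_4\sin\theta=-en$, while $S_5\sin^3\theta+2M_\psi n$ is the divergence of a flux that vanishes on the axis. A localised spinor thus satisfies

$$\iint S_4\sin\theta\,ds\,d\theta=-2e\varepsilon,\qquad\iint S_5\sin^3\theta\,ds\,d\theta=-4M_\psi\varepsilon.\tag{11}$$

This is the reason for the choice (9). The outward directions at the two ends are opposite, so the angular momenta of the ends add up to $(J_+-J_-)/G=M_\psi Q_\psi$.

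As $\varepsilon\to0$ at bounded $s$, the background tends to the global near-horizon geometry. With $\Sigma_0=M^2+a^2\cos^2\theta$, it is

$$\begin{gathered}W=W_0,\qquad e^\mu=\sin\theta,\qquad e^{2\nu}=\Sigma_0,\qquad\sigma=-aQM\sin^2\theta/\Sigma_0,\\ \omega=-2aM\sinh s,\qquad V=-\lambda\sinh s,\qquad\lambda=2aMM_\psi+eQ^3.\end{gathered}\tag{12}$$

Evaluating (8) at the equator of the horizon gives $mM>|\lambda|$.

The angular operator

$$\mathcal K=-i\tau_2\partial_\theta+\Big(\frac{M_\psi}{\sin\theta}-aV_H\sin\theta\Big)\tau_1-ma\cos\theta\,\tau_3$$

is of limit-point type at both poles and has simple discrete spectrum. Let $\Lambda$ be an eigenvalue of least modulus, and put

$$\gamma=\sqrt{m^2M^2+\Lambda^2-\lambda^2},\qquad E=-\gamma-\tfrac12.\tag{13}$$

For $a=0$ one has $|\Lambda|=|M_\psi|+1/2$. From now on $f$ is restricted to the parity of the eigenfunction belonging to $\Lambda$.

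**Lemma 1.** *On the geometry (12), the $L^2$ kernel of $\mathcal H_E$ is one-dimensional. Its elements satisfy*

$$\iint\frac{\sqrt{-g}\,(T_{00}+T_{11})}{\cosh^2s}\,ds\,d\theta=E\iint n\,ds\,d\theta.\tag{14}$$

*Proof.* Let $\vartheta=\arctan(a\cos\theta/M)$ and $\mathsf I=\alpha_1\alpha_2\alpha_3$. Then $e^\nu K=-\frac i2\vartheta'\alpha_1\alpha_3$. The substitution $f\to e^{\vartheta\mathsf I/2}f$ removes this term and turns $e^\nu\mathcal H_\Omega$ into

$$\mathsf J\partial_s+mM\rho_3+\rho_1\otimes\mathcal K-\lambda\tanh s-\Omega\operatorname{sech}s,\qquad\mathsf J=-i\rho_2 .$$

Consider the solution of the angular equation that is regular at $\theta=0$. Its value at the equator rotates monotonically with the spectral parameter, and it is an eigenfunction exactly when that value is parallel to $(1,\pm1)$. Consecutive eigenvalues therefore have opposite parity. In our parity class, every eigenvalue other than $\Lambda$ thus has strictly larger modulus.

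Take any angular eigenvalue $\Lambda'$, with corresponding $\gamma'$, and let $\mathsf m^2=m^2M^2+\Lambda'^2$. A constant rotation brings the radial equation to the form

$$\mathsf Jy'+(\mathsf m\rho_3-\lambda\tanh s-\Omega\operatorname{sech}s)\,y=0.\tag{15}$$

Since $\mathsf m>|\lambda|$, there is one decaying solution at each end. With $\tan\xi=\sinh s$, substitution verifies the two eigenfunctions

$$y_\pm=(\cos\xi)^{\gamma'}e^{\pm\lambda\xi}e^{\mp\mathsf J\xi/2}v_\pm,\qquad(\gamma'-\lambda\mathsf J\mp\mathsf m\rho_3)v_\pm=0,\qquad\Omega=\pm(\gamma'+\tfrac12).\tag{16}$$

The polar angle $\chi$ of a real solution obeys $\chi'=\mathsf m\cos2\chi-\lambda\tanh s-\Omega\operatorname{sech}s$. For a solution decaying at one end, the limit of $\chi$ there is independent of $\Omega$, modulo $\pi$. By Sturm comparison, the total increments of $\chi$ for eigenfunctions decrease strictly with $\Omega$ and differ by multiples of $\pi$.

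The increments for (16) are $\mp\pi/2$, so no eigenvalue lies between these two. Hence $E$ occurs only for $\Lambda'=\Lambda$, and it is simple.

Varying the Dirac Lagrangian with respect to $N$ and $g_{ss}$ gives, when $\omega_\theta=0$,

$$\sqrt{-g}\,(T_{00}+T_{11})=(\Omega-V)n+f^T(-i\alpha_1\partial_s)f .$$

For $y_-$ the right side is $(-\gamma-1+\lambda\tan\xi)\,n$. After integration over $\theta$, the measure $n\,ds$ is proportional to $\mathsf n\,d\xi$, with $\mathsf n=\cos^{2\gamma}\!\xi\,e^{-2\lambda\xi}$. Finally,

$$\big[(-\gamma-1+\lambda\tan\xi)\cos^2\xi-E\big]\mathsf n=-\tfrac12\partial_\xi(\mathsf n\sin\xi\cos\xi),$$

and integration proves (14). ∎

### C. Method of construction

We first prescribe small sources and solve for the bosonic fields, allowing one error term with a coefficient $\kappa$. We then solve the Dirac equation and recompute the sources. A fixed point will reproduce the sources and will also choose $r_0$ so that $\kappa=0$.

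For even functions, define

$$\|F\|_{k,\rho}=\sup_s\,(\cosh s)^\rho\,\|F\|_{C^{k,1/2}([s-1,s+1]\times[0,\pi])}.$$

Such functions may be regarded as zonal functions on $\mathbb R\times S^d$ for any $d$. The operator $\partial_\theta/\sin\theta$ maps $C^{2,1/2}$ boundedly to $C^{0,1/2}$.

For a four-component $h$ we write $h_A=\hat h_A\sin^{k_A}\theta$ and use the norms of $\hat h$. The components $h_1,h_3$ are symmetric about the equator, and $h_2,h_4$ are antisymmetric. The exponent $\delta\in(0,1)$ will be fixed in Lemma 4 and depends only on $m-m_*$.

**Linear problems.** Two scalar facts are needed.

(L1) For $k=1,2$ the function

$$B_k(s)=\int_{|s|}^\infty\cosh^{-k}x\int_0^x\cosh^{k-1-\delta}x'\,dx'\,dx$$

satisfies $B_k''+k\tanh s\,B_k'=-\cosh^{-1-\delta}s$. Moreover $B_1=O(\cosh^{-1}s)$ and $B_2=O(\cosh^{-1-\delta}s)$. These functions will serve as barriers.

(L2) Let $0<\rho<2$, and let $F$ be symmetric about the equator with zero integral over $\mathbb R\times S^d$. Then $(\partial_s^2+\Delta_{S^d})U=F$ has a solution $U=c_1\tanh s+U_0$ with $|c_1|+\|U_0\|_{2,\rho}\le C\|F\|_{0,\rho}$. Indeed, the spherical mean is integrated directly, and all other symmetric zonal harmonics have eigenvalue at least $4>\rho^2$.

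The main linear operator is

$$\mathcal Lh=W_0^{-1}D_i(W_0D_ih)+\mathsf R(h,p_{0i})p_{0i},\qquad D_i=\partial_i+\Gamma(p_{0i}).\tag{17}$$

The index $i=s,\theta$ is summed. The antisymmetric connection $\Gamma$ and the curvature $\mathsf R$ are those of the complex hyperbolic plane, given in Appendix A.

**Lemma 2.** *If $\|F\|_{0,1+\delta}<\infty$, then $\mathcal Lh=F$ has a unique decaying solution, and $\|h\|_{2,1}\le C\|F\|_{0,1+\delta}$ uniformly in $\varepsilon$.*

*Proof.* By (A8), $\mathcal L$ is the linearisation of (A3) under $\delta p=dh+\Gamma(p_0)h-\Gamma(h)p_0$, up to a regular term of order zero.

For $A\ge2$, the $A$th component of (A3) contains $W_0^{-1}\nabla\cdot(W_0p_A)+k_Ap_1\cdot p_A$. For forms of type (10) the singular terms in this sum cancel. After division by $\sin^{k_A}\theta$, what remains of them is $\partial_\theta P_A'/\sin\theta$. The variation of $P'_A$ begins with $2k_A\cos\theta\,\hat h_A+\sin\theta\,\partial_\theta\hat h_A$. On $\hat h_A$ the diagonal part of $\mathcal L$ is therefore

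$$\partial_s^2+\tanh s\,\partial_s+\Delta_{S^{2k_A+2}},$$

and the same holds for $A=1$.

The only other terms of top order are $\partial_\theta\hat h_1/\sin\theta$ in equations 2, 3 and 4, and $\partial_\theta\hat h_{3,4}/\sin\theta$ in equation 2. They are triangular in the order $1,3,4,2$. The remaining terms are bounded from $C^{1,1/2}$ to $C^{0,1/2}$.

Thus Schauder estimates [16] hold uniformly on unit strips, and the Dirichlet problem on $|s|\le L$ is Fredholm of index zero.

Since $\Gamma$ is antisymmetric and the curvature is nonpositive, for every $\eta>0$ we have

$$(\partial_s^2+\tanh s\,\partial_s+\Delta_{S^2})\sqrt{|h|^2+\eta^2}\ge-|F| .$$

The inequality extends to the axis by continuity, because $|h|^2$ is an even $C^2$ function. Comparison with $B_1$ gives $|h|\le C\|F\|_{0,1+\delta}/\cosh s$, independently of $L$. This proves uniqueness, and hence solvability of the Dirichlet problem.

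On a unit strip, compactness of the embedding gives $\|\hat h\|_{C^{1,1/2}}\le\eta\|\hat h\|_{C^{2,1/2}}+C_\eta\sup|h|$. Inserting this in the Schauder estimates yields the stated bound. Now let $L\to\infty$. ∎

**Bosonic fields.** Let $r_*=|E|\varepsilon/2M$. Let $\mathcal B$ be the set of pairs $(S,r_0)$ with the following properties:

- the six sources are even, symmetric about the equator, and satisfy (11);
- $\|S_i\|_{0,1+\delta}\le C_*\varepsilon$;
- $r_*/2\le r_0\le2r_*$.

The constant $C_*$ is chosen below, and $\varepsilon$ is then taken small. The set $\mathcal B$ is convex, nonempty for large $C_*$, and compact for locally uniform convergence.

**Lemma 3.** *Each point of $\mathcal B$ determines $C^{2,1/2}$ fields (3), regular on the axis, that solve (A2)–(A4). It also determines a number $\kappa$ and a function $b(s)$ such that*

$$\nabla^2(\mu+b)+|p|^2=S_6-\kappa\operatorname{sech}^2s.\tag{18}$$

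*With $W=W_0(1+w)$ and $h$ as in (20),*

$$\|w\|_{2,1+\delta}+\|h\|_{2,1}+\|\mu-\mu_0\|_{2,1}+\|b'\|_{1,1}+|\kappa|\le C\varepsilon.\tag{19}$$

*The dependence on $\mathcal B$ is continuous in $C^2_{\rm loc}$.*

*Proof.* Equation (A2) reads $(\partial_s^2+2\tanh s\,\partial_s+\Delta_{S^3})w=S_1(1+w)$. It is solved by iteration, using the barrier $B_2$.

By (9), (11) and (L2), we can solve

$$d(\mathcal D_0+Y_1)=S_4\sin\theta\,ds\wedge d\theta,\qquad d(\Pi_0+Y_2)=S_5\sin^3\theta\,ds\wedge d\theta$$

with $Y_1=\sin\theta*dU_1$ and $Y_2=\sin^3\theta*dU_2$. These are Poisson equations on $\mathbb R\times S^2$ and $\mathbb R\times S^4$, and the $dU_i$ are $O(\varepsilon)$ with weight $1+\delta$. Equation (A4) then holds for every $h$ if we put

$$\begin{aligned}u&=u_0+h_1,&\mathcal D&=\mathcal D_0+Y_1+d(e^{-u_0}h_4),\\ \sigma&=\sigma_0+e^{-u_0}h_3,&\Pi&=\Pi_0+Y_2+d(e^{-2u_0}h_2-2\sigma_0e^{-u_0}h_4).\end{aligned}\tag{20}$$

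The part of $p-p_0$ that is linear in $h$ is the $\delta p$ of Lemma 2. So (A3) becomes

$$\mathcal Lh=(S_2,0,S_3\sin\theta,0)-\mathcal N_0+\Gamma(h)\mathcal N_0-\mathcal Q.$$

Here $\mathcal N_0$ is the compactly supported $O(\varepsilon)$ error of the background. Every term of $\mathcal Q$ is at least quadratic in $h$ or contains $w$ or $dU_i$.

The cancellation used in Lemma 2 applies to these terms as well. Only the divergences of the $Y_i$ could lose a derivative at the axis. They do not, because they occur as $\nabla\cdot(Z*dU_i)=\nabla Z\cdot*dU_i$ with $Z$ even and of class $C^{2,1/2}$.

Since $1+\delta<2$, we obtain $\|\mathcal Q\|_{0,1+\delta}\le C(\varepsilon+\|h\|_{2,1}^2)$, with Lipschitz constant at most $C(\varepsilon+\|h\|_{2,1})$. Lemma 2 and the contraction principle give a unique small $h$.

The second and fourth components of (A3) are the integrability conditions for $\omega$ and $\phi$. These two functions are therefore recovered from (6).

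Next, $|p|^2+\nabla^2\mu_0$ is even and $O(\varepsilon)$ in $\|\cdot\|_{0,1}$. Its most singular term is $-2\cot\theta\,\partial_\theta h_1$. Choose $\kappa$ so that the right side of

$$\nabla^2(\tilde\mu-\mu_0)=S_6-\kappa\operatorname{sech}^2s-|p|^2-\nabla^2\mu_0$$

has zero integral, and solve by (L2) with $d=1$. Let $b(s)$ be the axis value of $\tilde\mu+2u+\ln\sin\theta$, and set $\mu=\tilde\mu-b$. This removes the conical singularity and gives (18) and (19).

For continuity, the bounds give convergent subsequences, and uniqueness identifies their limits. ∎

**The spinor.**

**Lemma 4.** *On the fields of Lemma 3 there is a unique $\Omega$ in a fixed small interval about $E$ for which $\mathcal H_\Omega$ has an $L^2$ kernel. The kernel is one-dimensional. Normalised by $Q_\psi=4\pi\varepsilon$, it has sources $S'$ that depend continuously on $\mathcal B$ and satisfy $\|S'_i\|_{0,1+\delta}\le C_0\varepsilon$, with $C_0$ independent of $C_*$.*

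*As $\varepsilon\to0$, uniformly on $\mathcal B$, we have $\Omega\to E$, and $T_{\mu\nu}/\varepsilon$ converges locally to its value for the state of Lemma 1.*

*Proof.* By (7) and (19), the slice has bounded geometry uniformly in $\varepsilon$, and

$$e^\nu\asymp\frac{\sqrt X}{\sin\theta}\asymp1+\varepsilon\cosh s,\qquad N\asymp\frac{\cosh s}{1+\varepsilon\cosh s}.\tag{21}$$

We first show that

$$|K|+|V|/N\le m_*+C\varepsilon.\tag{22}$$

For (7), in the time $t_\infty$, we can write $V(r,\theta)-V(M,0)=(r-M)v_1+r_0^2v_2$. The functions $rv_1$ and $v_2$ are bounded and smooth in the parameters. Also $N=\sqrt{\Delta\Sigma/\mathcal A}$, and both $|r-M|$ and $r_0$ are at most $\sqrt\Delta$. So the bound (8) holds on the background up to $O(\varepsilon)$.

The perturbation changes $|K|$ by $O(\varepsilon)$. By (6), (19) and (21) it changes $dV$ by $O(\varepsilon/(1+\varepsilon\cosh s))$. It therefore changes $V$ by $O(\varepsilon\min\{1+|s|,|\ln\varepsilon|\})=O(\varepsilon N)$. This proves (22).

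Put $c=(m-m_*)/2$. By (21) and (22) there is an $s_*$ such that $m-|K|-|V-\Omega|/N\ge c$ for $|s|\ge s_*$, for all $\Omega$ near $E$ and all small $\varepsilon$. The matrix $\beta$ anticommutes with the spatial Dirac operator. For $\Psi$ supported in $|s|\ge s_*$ it follows that

$$\operatorname{Re}\langle\beta\Psi,\mathcal H_\Omega\Psi\rangle\ge c\|\Psi\|^2 .$$

The slice is complete, so $\mathcal H_\Omega$ is self-adjoint. By this inequality its spectrum in $(-c,c)$ is discrete.

Let $\Psi$ be an eigenfunction with eigenvalue in $[-c/2,c/2]$, and let $\ell$ be the distance from the sphere $s=0$. Apply the inequality to $\zeta\Psi$, where $\zeta$ is a cutoff times a bounded truncation of $e^{c\ell/4}$. This gives $\frac c2\|\zeta\Psi\|\le\||d\zeta|\Psi\|$, with $|d\zeta|$ measured on the slice. Removing the truncation,

$$\|e^{c\ell/4}\Psi\|_{L^2}\le C\|\Psi\|_{L^2(|s|\le s_*+1)}.\tag{23}$$

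The same statements hold on (12).

The coefficients converge locally to those of (12), so the eigenvalues in $(-c/2,c/2)$ converge with multiplicity. In one direction, cut-off eigenfunctions of the limit are approximate eigenfunctions. In the other, (23) and elliptic estimates show that orthonormal eigenfunctions have orthonormal subsequential limits.

By Lemma 1 the limiting operator has, for $\Omega$ near $E$, a single eigenvalue near zero. It is simple and vanishes at $\Omega=E$. It decreases strictly with $\Omega$, because $\partial_\Omega\mathcal H_\Omega=-1/N$. For small $\varepsilon$ the corresponding eigenvalue is therefore simple, strictly decreasing, and changes sign near $E$. This gives the unique $\Omega$. The kernel is spanned by a real $f$, and continuity and convergence follow from uniqueness and (23).

Elliptic estimates turn (23) into a $C^{2,1/2}$ bound $C\varepsilon^{1/2}e^{-c\ell/4}$ for $\Psi$ on unit balls. Hence $T_{\mu\nu}$ and $j^\mu$ are $O(\varepsilon N^{-1}e^{-c\ell/2})$ in $C^{1,1/2}$.

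Restricting these tensors to a plane through the axis shows that $T_{00}$, $T_{11}+T_{22}$, $T_{33}$ and $j^0$ are even, while $T^{03}$ and $j^3$ are odd. The sources (A7) are thus even and of class $C^{0,1/2}$.

Finally, $1+\ell\asymp1+|s|+\varepsilon\cosh s$. The exponential absorbs all powers of $1+\varepsilon\cosh s$, and together with $N^{-1}$ it gives the decay $\cosh^{-1-\delta}s$ for some $\delta\in(0,1)$. Once $\varepsilon$ is small, none of these constants depends on $C_*$. ∎

Now fix $C_*\ge C_0$. By (11), $S\mapsto S'$ preserves the set of admissible sources.

**The constraints.**

**Lemma 5.** *Suppose $S'=S$. Then*

$$2\pi\kappa=4|E|\varepsilon-8Mr_0+o(\varepsilon).\tag{24}$$

*If also $\kappa=0$, all the field equations hold.*

*Proof.* Let $z=s+i\theta$, and let $\mathcal C$ be the constraint (A6). By (18), the Bianchi identity (A9) reads $\partial_{\bar z}\mathcal C=-\frac12(\kappa\operatorname{sech}^2s+b'')W_z$. Put

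$$\tilde{\mathcal C}=\mathcal C+b'W_z-\tfrac12\kappa W\operatorname{sech}^2s .$$

Using (A2), we find

$$\partial_{\bar z}\tilde{\mathcal C}=\tfrac14b'S_1W-\tfrac12\kappa\,W_0w_s\operatorname{sech}^2s .$$

The function $\tilde{\mathcal C}$ is bounded. Indeed, the background satisfies (A6) for $|s|\ge1$, and the growth $W=O(\cosh s)$ is compensated by the decay in (19).

The metric is $C^2$ at the axis, so $\mathcal C$ vanishes there. Hence $\tilde{\mathcal C}=-\frac i2b'W_\theta$ on the axis. Equatorial symmetry then gives $\tilde{\mathcal C}(s,\pi)=-\tilde{\mathcal C}(s,0)$, so $\tilde{\mathcal C}$ extends continuously and antiperiodically in $\theta$.

On antiperiodic functions, $\partial_{\bar z}$ has the fundamental solution $1/(\pi\sinh z)$, which is integrable on the strip. Therefore

$$\sup|\tilde{\mathcal C}|\le C\sup|\partial_{\bar z}\tilde{\mathcal C}|\le C\varepsilon\big(|\kappa|+\sup|b'|\cosh s\big).$$

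The axis value bounds $|b'|\cosh s$ by $C\sup|\tilde{\mathcal C}|$. Absorbing this term gives

$$\sup|\tilde{\mathcal C}|+\sup|b'|\cosh s\le C\varepsilon|\kappa|.\tag{25}$$

If $\kappa=0$, then $b'=0$ and $\mathcal C=0$. So (A5) and (A6) hold, which proves the last assertion.

To obtain (24), add (A2) and $-2W$ times (18) to $4\operatorname{Re}\tilde{\mathcal C}$. With $\tilde\mu=\mu+b$, the result is a Raychaudhuri identity:

$$\begin{aligned}&\tilde\mu_sW_s-W\tilde\mu_{ss}+\partial_\theta(W_\theta-W\tilde\mu_\theta)\\&\qquad=2W\big[|p_s|^2+\kappa\operatorname{sech}^2s+e^{2\nu}(T_{00}+T_{11})\big]+2\operatorname{Re}\tilde{\mathcal C}.\end{aligned}\tag{26}$$

Here $p_s$ is the $ds$ component of $p$. Divide by $\cosh^2s$ and integrate over $|s|\le L$, $0\le\theta\le\pi$. The $\theta$ derivative drops out, since $W_\theta-W\tilde\mu_\theta$ vanishes on the axis.

For fixed $L$, the quantities $\tilde\mu_s$, $\tilde\mu_{ss}$, $p_s$ and $w$ are $O(\varepsilon)$, and $\tilde{\mathcal C}=O(\varepsilon^2)$ by (25). Hence

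$$\begin{aligned}-\Big[\int_0^\pi\frac{\tilde\mu_s\sin\theta}{\cosh s}\,d\theta\Big]_{-L}^{L}&=4\kappa\int_{-L}^L\operatorname{sech}^3s\,ds\\&\quad+2\iint_{|s|\le L}\frac{\sqrt{-g}\,(T_{00}+T_{11})}{\cosh^2s}\,ds\,d\theta+O_L(\varepsilon^2).\end{aligned}$$

By (7) and (19), at $s=\pm L$,

$$\tilde\mu_s/\cosh s=\pm2Mr_0+O(\varepsilon e^{-2L})+O_L(\varepsilon^2).$$

Divide by $\varepsilon$, let $\varepsilon\to0$, and then let $L\to\infty$. Lemma 4, the identity (14) and $\iint n=2\varepsilon$ give $-8Mr_0=2\pi\kappa+4E\varepsilon+o(\varepsilon)$. This is (24). ∎

### D. Results

**Theorem.** *Fix an extreme Kerr–Newman black hole $(M,a,Q)$, a half-integer $M_\psi$, a coupling $e$ and a mass $m>m_*$. For every sufficiently small $\varepsilon>0$, the equations of (2) have a smooth solution of the form (3), (4) on $\mathbb R^2\times S^2$ with $Q_\psi=4\pi\varepsilon$. It has the following properties.*

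*(a) It is geodesically complete, $t$ is a global time function, and its two asymptotically flat ends are joined by causal curves.*

*(b) The fluxes at the ends are (9), and the ADM masses are $M_\pm+O(\varepsilon^2)$. As $\varepsilon\to0$, each side tends to the extreme exterior and the middle tends to (12).*

*(c) The relations (1) hold up to factors $1+o(1)$. In the time $t_\infty$, the ends rotate relative to the throat with angular velocities $\omega_\pm=\mp a+O(\varepsilon)$.*

*(d) If $Q=e=0$, the electromagnetic field vanishes identically.*

*(e) If $a=0$, one can choose $J=o(\varepsilon)$ so that $\omega_+=\omega_-$. The boundary conditions of [8] then hold.*

*Proof.* Map $(S,r_0)\in\mathcal B$ to $(S',r_0')$, where $r_0'$ is the point of $[r_*/2,2r_*]$ nearest to $r_0+\pi\kappa/4M$. This is a continuous self-map of a compact convex subset of a locally convex space. By the Schauder–Tychonoff theorem it has a fixed point.

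At the fixed point, (24) gives $r_0+\pi\kappa/4M=r_*+o(\varepsilon)$, which lies inside the interval. Hence $\kappa=0$ and $r_0=r_*+o(\varepsilon)$. By Lemma 5 all the equations hold.

Near any point, a constant combination of $\partial_t$ and $\partial_\varphi$ is timelike. In adapted harmonic coordinates and Lorenz gauge the equations are therefore elliptic. If $g$ and $A$ are $C^{k,1/2}$, then so is $\psi$, the sources are $C^{k-1,1/2}$, and $g$ and $A$ are $C^{k+1,1/2}$. So the solution is smooth.

By (19), each end differs from (7) by $O(\varepsilon/\cosh s)=O(\varepsilon^2/r)$, with two derivatives. This comparison is made in the frame rotating with that end, with the time orientation of (7) reversed on the left. It gives asymptotic flatness and (b).

For fixed $\varepsilon$, the functions $N$, $1/N$ and $\omega$ are bounded. Along a geodesic with energy $\mathsf E$ and angular momentum $\mathsf L$ one has $N^2\dot t=\mathsf E-\omega\mathsf L$, so $\dot t$ and the spatial speed are bounded. This proves completeness. The null curves $\theta=\text{const}$, $d\varphi=\omega\,dt$, $e^\nu ds=\pm N\,dt$ cross from either end to the other, which completes (a).

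Integrating $d\omega$, with the error estimate used for (22), gives

$$\omega_\pm=\mp\frac{a_\pm}{M_\pm^2+a_\pm^2}+O(\varepsilon^2|\ln\varepsilon|).\tag{27}$$

Together with Lemma 4 and $r_0=r_*+o(\varepsilon)$, this proves (c).

If $Q=e=0$, then $\sigma_0$, $\mathcal D_0$, $S_3$ and $S_4$ vanish. The equation for $h$ is then invariant under $(h_3,h_4)\to-(h_3,h_4)$. Uniqueness gives $h_3=h_4=0$, which proves (d).

For (e), add $J\in[-\varepsilon,\varepsilon]$ to the unknowns; all estimates are uniform in $J$. Send $J$ to the point of that interval nearest to $J+(\omega_+-\omega_-)/2$. By (9) and (27) this last number is $o(\varepsilon)$. At a fixed point, therefore, $J=o(\varepsilon)$ and $\omega_+=\omega_-$. The substitution $\varphi\to\varphi-\omega_+t_\infty$ makes $\omega$ vanish at both ends. ∎

In case (e), equation (27) shows that the throat rotates relative to infinity with angular velocity $M_\psi\varepsilon/2+o(\varepsilon)$. For $e=0$, restoring $R$, the frequency seen at infinity is to leading order

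$$\Omega_\infty=-\frac{r_0}{R^2}\Big(|E|-\frac{M_\psi^2}{|E|}\Big),\qquad|E|=\tfrac12+\sqrt{m^2R^2+(|M_\psi|+\tfrac12)^2}.\tag{28}$$

One of the numerical solutions of [8] has $M_\psi=1/2$, $mr_0=0.2$ and $\Omega_\infty/m=-0.2$. For these values (28) gives $mR\approx1.47$, and the equatorial velocity of the throat comes out near $0.03$. The values reported in [8] are $1.5$ and $0.04$.

For $e\ne0$, the frequency in the gauge $\phi(-\infty)=0$ tends to $-eQ/R$. With the sign $Q<0$ used in [8], this is the critical value $\Omega/m\approx\bar e$ observed there.

## IV. Conclusions and discussion

A single classical spinor can turn any extreme Kerr–Newman throat into a smooth traversable wormhole. The main features of the solutions are the following.

(i) The Maxwell field is dispensable. Einstein–Dirac wormholes exist near extreme Kerr whenever $mM>|M_\psi|+1/2$. As $\varepsilon\to0$, the equatorial radius of the throat tends to $2M$, and its velocity relative to either end tends to the speed of light.

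(ii) The total angular momentum is exactly $M_\psi Q_\psi$. Each end separately carries about $\pm aM/G$, which can be arbitrarily large.

(iii) Wormholes obeying the boundary conditions of [8] exist for every half-integer $M_\psi$, every value of $mR>0$ and every $|\bar e|<1$.

(iv) The one-particle normalisation $Q_\psi=1$ is included. At fixed $a/M$, $mR$ and $eR$, it only requires $R$ to be large compared with the Planck length.

The theorem concerns small $\varepsilon$. It does not cover the numerical branches of [8] away from extremality, and it does not exclude solutions with $m\le m_*$. The spinor frequency is negative in the frame of the throat, so there is no conflict with [9], and we make no claim that the spinor represents a state of the quantised field. Stability is also open; the static solutions evolved numerically in [17] collapse to black holes.

## Appendix A: Field equations

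Up to a divergence, the ansatz reduces (2) to a Lagrangian $L$ with

$$\begin{aligned}2L={}&\nabla W\cdot\nabla\mu-W|\nabla u|^2+\frac{X^2}{4W}|\nabla\omega|^2-\frac WX|\nabla\sigma|^2\\&+\frac XW|\nabla\phi+\omega\nabla\sigma|^2-2e^\nu f^T\mathcal H_\Omega f.\end{aligned}\tag{A1}$$

For $h,k\in\mathbb R^4$ define the antisymmetric matrix $\Gamma(h)$ by

$$\Gamma(h)k=\begin{pmatrix}-2h_2k_2-h_3k_3-h_4k_4\\2h_2k_1+h_4k_3-h_3k_4\\h_3k_1-h_2k_4-h_4k_2\\h_4k_1+h_2k_3+h_3k_2\end{pmatrix}.$$

This is the Levi-Civita connection, in the natural orthonormal frame, of the complex hyperbolic metric

$$du^2+e^{4u}(dv+\sigma\,d\chi-\chi\,d\sigma)^2+e^{2u}(d\sigma^2+d\chi^2).$$

Its curvature $\mathsf R(h,k)=[\Gamma(h),\Gamma(k)]-\Gamma\big(\Gamma(h)k-\Gamma(k)h\big)$ has sectional values in $[-4,-1]$.

Varying (A1) and using (6) gives

$$\nabla^2W=S_1W,\tag{A2}$$

$$\mathcal N(p)\equiv W^{-1}\nabla\cdot(Wp)+\Gamma(p_i)p_i=(S_2,\,0,\,S_3\sin\theta,\,0),\tag{A3}$$

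$$d\mathcal D=S_4\sin\theta\,ds\wedge d\theta,\qquad d\Pi=S_5\sin^3\theta\,ds\wedge d\theta,\tag{A4}$$

$$\nabla^2\mu+|p|^2=S_6.\tag{A5}$$

The second and fourth components of (A3) express $d^2\omega=0$ and $d^2\phi=0$.

The two remaining Einstein equations form the trace-free part of the $(s,\theta)$ block. With $z=s+i\theta$ they read

$$\mathcal C\equiv-W_{zz}+2\mu_zW_z-2W\sum_A(p_{A,z})^2-2WT_{zz}=0,\tag{A6}$$

where $p_{A,z}$ is the $dz$ component of $p_A$.

Throughout, $T_{\mu\nu}$ and $j^\mu$ are the stress tensor and current of the spinor alone. Numerical indices refer to the orthonormal frame $(t,s,\theta,\varphi)$, and $\sqrt{-g}=We^{2\nu}$. The sources are

$$\begin{gathered}S_1=2e^{2\nu}(T_{11}+T_{22}),\qquad S_2=e^{2\nu}(T_{00}-T_{11}-T_{22}+T_{33}),\\ S_3\sin\theta=e\,e^{2\nu}j^3,\qquad S_4\sin\theta=-e\,e^{2\nu}\sqrt X\,j^0,\\ S_5\sin^3\theta=-2e^{2\nu}\big(XT^{03}-e\sigma\sqrt X\,j^0\big),\qquad S_6=-2e^{2\nu}T_{00}.\end{gathered}\tag{A7}$$

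Substituting $\delta p=dh+\Gamma(p_0)h-\Gamma(h)p_0$ in (A3), with $W=W_0$, gives

$$\delta\mathcal N=\mathcal Lh-\Gamma(h)\mathcal N(p_0).\tag{A8}$$

This is an algebraic identity. It does not require $p_0$ to be the differential of a map.

Finally, suppose that the Dirac equation and (A2)–(A4) hold, and put $H=S_6-\nabla^2\mu-|p|^2$. The error in Einstein's equations then has two parts. One is trace-free in the $(s,\theta)$ block, with $zz$ component $\mathcal C/W$. The other is proportional to the $(t,\varphi)$ block of the metric, with $00$ component $e^{-2\nu}H$. Their sum is divergence-free, which gives, in the sense of distributions,

$$\partial_{\bar z}\mathcal C=-\tfrac12HW_z.\tag{A9}$$

## Appendix B: The threshold for extreme Kerr

Scale to $M=a=1$ and put $x=\cos\theta$. Then $\mathcal A=\mathcal A_0+(r-1)^2x^2$ with $\mathcal A_0=r^4+r^2+2r$, and $\omega=2r/\mathcal A$. We have

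$$\frac{\frac12-\omega}{N}=\frac{r(r^2+r+2)+(r-1)x^2}{2\sqrt{\mathcal A\Sigma}} .$$

By the Cauchy–Schwarz inequality, $\sqrt{\mathcal A\Sigma}\ge r\sqrt{\mathcal A_0}+(r-1)x^2$. Also $4\mathcal A_0-(r^2+r+2)^2=(r-1)(3r^3+r^2+4)\ge0$. So the ratio is at most $1$.

Next,

$$|K|=\frac{\mathcal A\sin\theta}{4\Sigma^{3/2}}\sqrt{\omega_r^2+\omega_\theta^2/\Delta}\le\frac{3r^4+r^2+(r^2-1)x^2+r(r-1)}{2\mathcal A_0(r^3+x^2)}\le\frac12 .$$

The last step uses $r^3\mathcal A_0-3r^4-r^2=r^2(r^2+1)(r^3-1)\ge r(r-1)$ and $r^2-1\le\mathcal A_0$.

Both bounds are attained as $r\to1$ on the equator. Hence $m_*M=|M_\psi|+1/2$.
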